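# Cut elimination for intuitionistic conditional logic by a single countermodel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalmonte and Girlando proved that their nested calculus N.IntCK has cut elimination and is sound and complete for Olkhovikov's logic IntCK. We give a short self-contained proof, which transforms no derivations and uses no admissibility or invertibility lemma. One Kripke model, built from finite trees, refutes every sequent that has no cut-free derivation. The same argument gives cut admissibility and completeness for the constructive logic ConstCK and its extensions.

## 1. Introduction

**Previous results.** Weiss [15] introduced basic intuitionistic conditional logic with the *would* conditional. Olkhovikov [9] introduced IntCK, which also has the *might* conditional, and proved its Hilbert system Kripke complete. Dalmonte and Girlando [3] combined the calculi of Straßburger [13] and of Alenda, Olivetti and Pozzato [1] into a nested calculus for IntCK. They proved soundness, cut elimination and completeness.

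Theirs is the only proof of this theorem that I know. Besides soundness, it uses:

- height- and rank-preserving admissibility of four structural rules;
- height- and rank-preserving invertibility of seven logical rules;
- a lemma removing an index-replacement rule, which creates new cuts;
- a cut-reduction lemma, which creates new index replacements;
- an induction alternating these two lemmas;
- a general identity lemma and derivations of the Hilbert axioms and rules.

For intuitionistic modal logics there are syntactic proofs [7, 13], and a proof by failed proof search in a multi-conclusion calculus [6]. Conditionals add a further difficulty. Their rules compare two antecedents by *cut-free* interderivability, and this relation is not known to be transitive until cut has been eliminated.

**What is new.** We replace the whole list above by the three lemmas of Section 3. Each formula $\varphi$ gets a lower bound $L(\varphi)$ and an upper bound $U(\varphi)$ for its truth set. A bracket with index $\eta$ then counts as an $R_X$-edge for *every* set $X$ between $L(\eta)$ and $U(\eta)$. Two formulas whose intervals share a set are cut-free interderivable, so transitivity is never needed.

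The proof also yields Olkhovikov's completeness theorem, which it does not assume. Section 5 is not needed for the main theorem. It applies the same lemmas to ConstCK, for which [3] gives a separate cut elimination and a separate canonical model. It also supplies a semantics for the extension by conditional excluded middle, which [3] leaves to future work.

The argument is classical. It proves that cuts can be eliminated, but gives no rewriting procedure or bound on proof height.

**Borrowed ideas.** Two-sided truth lemmas go back to Schütte [11]; see Okada [8] and Hermant [5] for intuitionistic versions. Admitting every value between two bounds is the device of Takahashi [14] and Prawitz [10] for higher-order quantifiers, recently used for second-order tense logic in [2]. Here it is applied to antecedents. The propositional part of our covering relation resembles the evaluation relations of [4]. Worlds that pair a structure with a node appear in Simpson [12]. The treatment of contexts in Section 4 follows [13]. No result from these works is assumed.

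## 2. Definitions and statement

Formulas are built from atoms and $\bot$ by $\wedge,\vee,\to$ and two conditionals. We write $\Box_\alpha\beta$ for the *would* conditional and $\Diamond_\alpha\beta$ for the *might* conditional with antecedent $\alpha$.

**The logic.** IntCK extends intuitionistic propositional logic. Its rules are modus ponens and replacement of provable equivalents in either argument of either conditional. Its additional axioms are

$$\Box_\alpha(\beta\wedge\gamma)\leftrightarrow\Box_\alpha\beta\wedge\Box_\alpha\gamma,\qquad \Box_\alpha\top,$$

$$\Diamond_\alpha(\beta\vee\gamma)\leftrightarrow\Diamond_\alpha\beta\vee\Diamond_\alpha\gamma,\qquad \neg\Diamond_\alpha\bot,$$

$$\text{(CW)}\quad \Diamond_\alpha\beta\wedge\Box_\alpha\gamma\to\Diamond_\alpha(\beta\wedge\gamma),\qquad \text{(CFS)}\quad (\Diamond_\alpha\beta\to\Box_\alpha\gamma)\to\Box_\alpha(\beta\to\gamma).$$

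**Models.** A *basic model* is a nonempty preorder $(W,\le)$ with a monotone valuation and a binary relation $R_X$ on $W$ for each $X\subseteq W$. It is an *Olkhovikov model* if:

- (RC) $wR_Xv\le v'$ implies $w\le w'R_Xv'$ for some $w'$;
- (CR) $w\le w'$ and $wR_Xv$ imply $w'R_Xv'$ for some $v'\ge v$.

Write $[\![\varphi]\!]$ for the set of worlds forcing $\varphi$. The propositional clauses are Kripke's, and:

- $w\Vdash\Box_\alpha\beta$ iff $v\Vdash\beta$ whenever $w\le w'R_{[\![\alpha]\!]}v$;
- $w\Vdash\Diamond_\alpha\beta$ iff $v\Vdash\beta$ for some $v$ with $wR_{[\![\alpha]\!]}v$.

**The calculus.** *Input sequents* $\Lambda$ and *nested sequents* $\Gamma$ are the multisets generated by

$$\Lambda::=\emptyset\mid\Lambda,\varphi^\bullet\mid\Lambda,[\eta:\Lambda],\qquad\qquad \Gamma::=\Lambda,\varphi^\circ\mid\Lambda,[\eta:\Gamma].$$

Thus a nested sequent has exactly one *output* formula $\varphi^\circ$. The formula interpretation is

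$$i(\emptyset)=\top,\qquad i(\Lambda,\varphi^\bullet)=i(\Lambda)\wedge\varphi,\qquad i(\Lambda,[\eta:\Lambda'])=i(\Lambda)\wedge\Diamond_\eta i(\Lambda'),$$

$$i(\Lambda,\varphi^\circ)=i(\Lambda)\to\varphi,\qquad i(\Lambda,[\eta:\Gamma])=i(\Lambda)\to\Box_\eta i(\Gamma).$$

A context $\Gamma\{\ \}$ is a sequent of either kind with a hole. The operation ${}^\downarrow$ deletes the output formula and keeps all brackets. Write $\alpha\Leftrightarrow\eta$ for the two sequents $\alpha^\bullet,\eta^\circ$ and $\eta^\bullet,\alpha^\circ$. The rules of N.IntCK, exactly as in [3], are as follows.

| Rule | Premisses | Conclusion |
|---|---|---|
| init | none | $\Gamma\{p^\bullet,p^\circ\}$, $p$ an atom |
| $\bot^\bullet$ | none | $\Gamma\{\bot^\bullet\}$ |
| $\wedge^\bullet$ | $\Gamma\{\alpha^\bullet,\beta^\bullet\}$ | $\Gamma\{(\alpha\wedge\beta)^\bullet\}$ |
| $\wedge^\circ$ | $\Gamma\{\alpha^\circ\}$ and $\Gamma\{\beta^\circ\}$ | $\Gamma\{(\alpha\wedge\beta)^\circ\}$ |
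| $\vee^\bullet$ | $\Gamma\{\alpha^\bullet\}$ and $\Gamma\{\beta^\bullet\}$ | $\Gamma\{(\alpha\vee\beta)^\bullet\}$ |
| $\vee^\circ$ | $\Gamma\{\alpha^\circ\}$ or $\Gamma\{\beta^\circ\}$ | $\Gamma\{(\alpha\vee\beta)^\circ\}$ |
| $\to^\bullet$ | $\Gamma^\downarrow\{(\alpha\to\beta)^\bullet,\alpha^\circ\}$ and $\Gamma\{\beta^\bullet\}$ | $\Gamma\{(\alpha\to\beta)^\bullet\}$ |
| $\to^\circ$ | $\Gamma\{\alpha^\bullet,\beta^\circ\}$ | $\Gamma\{(\alpha\to\beta)^\circ\}$ |
| $\Box^\bullet$ | $\alpha\Leftrightarrow\eta$ and $\Gamma\{(\Box_\alpha\beta)^\bullet,[\eta:\beta^\bullet,\Delta]\}$ | $\Gamma\{(\Box_\alpha\beta)^\bullet,[\eta:\Delta]\}$ |
| $\Box^\circ$ | $\Gamma\{[\alpha:\beta^\circ]\}$ | $\Gamma\{(\Box_\alpha\beta)^\circ\}$ |
| $\Diamond^\bullet$ | $\Gamma\{[\alpha:\beta^\bullet]\}$ | $\Gamma\{(\Diamond_\alpha\beta)^\bullet\}$ |
| $\Diamond^\circ$ | $\alpha\Leftrightarrow\eta$ and $\Gamma\{[\eta:\beta^\circ,\Delta]\}$ | $\Gamma\{(\Diamond_\alpha\beta)^\circ,[\eta:\Delta]\}$ |

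The rule *cut*, which is not part of the calculus, infers $\Gamma\{\emptyset\}$ from $\Gamma^\downarrow\{\xi^\circ\}$ and $\Gamma\{\xi^\bullet\}$.

**Theorem 1.** *For every nested sequent $\Gamma$ the following are equivalent.*

1. *$\Gamma$ is derivable in N.IntCK.*
2. *$\Gamma$ is derivable in N.IntCK with cut.*
3. *$i(\Gamma)$ is a theorem of IntCK.*
4. *$i(\Gamma)$ is valid in all Olkhovikov models.*

The soundness theorem of [3] is 1⇒3, and its cut-elimination theorem is 2⇒1. Its completeness theorem is 3⇒1 for sequents without brackets.

The implication 1⇒2 is trivial. Section 3 proves 4⇒1, and Section 4 proves 2⇒3⇒4.

## 3. The countermodel

In this section "derivable" means derivable without cut. Write $\alpha\sim\eta$ if both sequents $\alpha\Leftrightarrow\eta$ are derivable.

View an input sequent as a finite *tree* $T$ whose nodes are named by natural numbers. A bracket with index $\eta$ is an edge $x\xrightarrow{\eta}y$. An input formula $\varphi^\bullet$ at node $x$ is a *member* $x{:}\varphi$ of $T$. A nested sequent is then a tree together with a *goal* $x{:}\varphi$, its output formula. We write $T\vdash x{:}\varphi$ if this sequent is derivable. Note that the first premiss of $\to^\bullet$ has the same tree as its conclusion.

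### Saturation

Say that $T$ *covers* $x{:}\varphi$ if $x{:}\varphi\in T$ or, recursively, one of the following holds:

- $\varphi=\alpha\wedge\beta$, and $T$ covers $x{:}\alpha$ and $x{:}\beta$;
- $\varphi=\alpha\vee\beta$, and $T$ covers $x{:}\alpha$ or $x{:}\beta$;
- $\varphi=\alpha\to\beta$, and $T$ covers $x{:}\beta$;
- $\varphi=\Diamond_\alpha\beta$, and $T$ covers $y{:}\beta$ for some edge $x\xrightarrow{\alpha}y$.

Write $T\preceq T'$ if $T'$ has all the nodes and edges of $T$ and covers all members of $T$. By induction on formulas, $T'$ then covers everything that $T$ covers. Hence $\preceq$ is a preorder.

Call $T$ *saturated* if:

- (S1) every member of $T$ is an atom, an implication or a $\Box$-formula;
- (S2) if $x{:}(\alpha\to\beta)\in T$, then $T\nvdash x{:}\alpha$;
- (S3) if $x{:}\Box_\alpha\beta\in T$, $x\xrightarrow{\eta}y$ and $\alpha\sim\eta$, then $T$ covers $y{:}\beta$.

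**Lemma 1.** *If $T\nvdash G$ for a goal $G$, then $T'\nvdash G$ for some saturated $T'\succeq T$.*

*Proof.* By $\bot^\bullet$, the formula $\bot$ is not a member of $T$. So if $T$ is not saturated, one of these steps applies.

- (S1) fails. Replace $x{:}(\alpha\wedge\beta)$ by $x{:}\alpha$ and $x{:}\beta$; or replace $x{:}(\alpha\vee\beta)$ by one of $x{:}\alpha$, $x{:}\beta$; or replace $x{:}\Diamond_\alpha\beta$ by a new leaf $x\xrightarrow{\alpha}y$ with member $y{:}\beta$.
- (S2) fails. Replace the offending $x{:}(\alpha\to\beta)$ by $x{:}\beta$.
- (S3) fails. Add the missing $y{:}\beta$.

Each step goes up in $\preceq$. It also passes from the conclusion of a $\bullet$-rule to a premiss, and some premiss must be underivable. For $\vee^\bullet$ we choose an underivable one. For $\to^\bullet$ and $\Box^\bullet$ the other premisses are derivable, because (S2) or (S3) fails. So $G$ stays underivable.

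It remains to see that the steps terminate. Let $S$ be the set of subformulas of the original members. Choose $d$ bounding the depth of the tree and all the numbers $\operatorname{depth}(x)+\operatorname{length}(\varphi)$ for $x{:}\varphi\in T$. The steps preserve these bounds and use only formulas in $S$. For $k\le d$, let

- $a_k$ be the number of uncovered $x{:}\varphi$ with $\varphi\in S$ and $x$ at depth $k$;
- $b_k$ be the total length of the members at depth $k$.

Replacing a member at depth $k$ lowers $b_k$, and an (S3) step adding a member at depth $k$ lowers $a_k$. Neither raises an earlier entry of $(a_0,b_0,\dots,a_d,b_d)$. So this tuple decreases lexicographically. ∎

### The model

Let $W$ be the set of pairs $(T,x)$ with $T$ saturated and $x$ a node of $T$. It is nonempty, since a tree without members is saturated. Put $(T,x)\le(T',x')$ iff $T\preceq T'$ and $x=x'$. Define

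$$L(\varphi)=\{(T,x)\in W: T\text{ covers }x{:}\varphi\},\qquad U(\varphi)=\{(T,x)\in W: T\vdash x{:}\varphi\}.$$

A set $X\subseteq W$ **fits** $\varphi$ if $L(\varphi)\subseteq X\subseteq U(\varphi)$.

Let the atom $p$ be true on the upward closed set $L(p)$. Put

$$(T,x)\,R_X\,(T',y)\quad\text{iff}\quad T'=T\text{ and }T\text{ has an edge }x\xrightarrow{\eta}y\text{ such that }X\text{ fits }\eta.$$

This definition does not mention forcing, so it is not circular. Conditions (RC) and (CR) hold because an edge of $T$ is an edge of every $T'\succeq T$. We therefore have an Olkhovikov model.

**Lemma 2.** *If some $X$ fits both $\alpha$ and $\eta$, then $\alpha\sim\eta$.*

*Proof.* If $\alpha^\bullet,\eta^\circ$ were underivable, Lemma 1 would give a world in $L(\alpha)\setminus U(\eta)$. But $L(\alpha)\subseteq X\subseteq U(\eta)$. The other direction is symmetric. ∎

**Lemma 3.** *For every formula $\varphi$, the set $[\![\varphi]\!]$ fits $\varphi$.*

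*Proof.* We prove both inclusions by simultaneous induction on $\varphi$. Let $w=(T,x)$. When $\varphi$ is a conditional with antecedent $\alpha$, the set $[\![\alpha]\!]$ fits $\alpha$ by induction. With Lemma 2 this gives:

> (∗) Every edge with index $\alpha$ gives an $R_{[\![\alpha]\!]}$-step. Every $R_{[\![\alpha]\!]}$-step comes from an edge with an index $\eta\sim\alpha$.

**If $T$ covers $x{:}\varphi$, then $w\Vdash\varphi$.**

- For atoms this is the valuation. By (S1), $\bot$ is never covered.
- Let $\varphi$ be $\alpha\wedge\beta$, $\alpha\vee\beta$ or $\Diamond_\alpha\beta$. By (S1), $x{:}\varphi$ is not a member, so its recursive covering clause holds. The induction hypothesis, with (∗) for $\Diamond$, turns that clause into the forcing clause.
- Let $\varphi=\alpha\to\beta$ and $w\le(T',x)\Vdash\alpha$. By induction $T'\vdash x{:}\alpha$, so $x{:}\varphi\notin T'$ by (S2). Since $T'$ covers $x{:}\varphi$, it must cover $x{:}\beta$. Hence $(T',x)\Vdash\beta$.
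- Let $\varphi=\Box_\alpha\beta$ and $w\le(T',x)\,R_{[\![\alpha]\!]}\,(T',y)$. Then $T'$ covers $x{:}\varphi$, which for a $\Box$-formula means $x{:}\varphi\in T'$. By (∗) and (S3), $T'$ covers $y{:}\beta$. Hence $(T',y)\Vdash\beta$.

**If $w\Vdash\varphi$, then $T\vdash x{:}\varphi$.**

- A covered atom is a member, so init applies. The case of $\bot$ is vacuous. For $\wedge$ and $\vee$, use the induction hypothesis and $\wedge^\circ$ or $\vee^\circ$.
- Let $w\Vdash\Diamond_\alpha\beta$. By (∗) there is an edge $x\xrightarrow{\eta}y$ with $\alpha\sim\eta$ and $(T,y)\Vdash\beta$. By induction $T\vdash y{:}\beta$. Apply $\Diamond^\circ$.
- Suppose $T\nvdash x{:}(\alpha\to\beta)$. By $\to^\circ$, the tree $T$ with $x{:}\alpha$ added does not derive $x{:}\beta$. Lemma 1 gives a world $(T',x)\ge w$ in $L(\alpha)\setminus U(\beta)$. By induction it forces $\alpha$ and not $\beta$. So $w\nVdash\alpha\to\beta$.
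- Suppose $T\nvdash x{:}\Box_\alpha\beta$. By $\Box^\circ$, the tree $T$ with a new leaf $x\xrightarrow{\alpha}y$ does not derive $y{:}\beta$. Saturate it to $T'$ by Lemma 1. Then $w\le(T',x)\,R_{[\![\alpha]\!]}\,(T',y)$ by (∗), and $(T',y)\nVdash\beta$ by induction. So $w\nVdash\Box_\alpha\beta$. ∎

**Proof of 4⇒1.** Let $\Gamma$ be underivable, with tree $T$ and goal $x{:}\varphi$. Take $T'$ from Lemma 1, and write $\hat z=(T',z)$ for each node $z$ of $T$. By Lemma 3:

- $\hat z$ forces all input formulas of $\Gamma$ at $z$;
- $\hat z\,R_{[\![\eta]\!]}\,\hat y$ for every edge $z\xrightarrow{\eta}y$ of $T$;
- $\hat x\nVdash\varphi$.

Let $\Gamma_z$ be the part of $\Gamma$ rooted at $z$, and argue by induction from the leaves.

If $\Gamma_z$ has no output, then $\hat z\Vdash i(\Gamma_z)$. Indeed, this formula is the conjunction of the inputs at $z$ and the formulas $\Diamond_\eta i(\Gamma_y)$ for $z\xrightarrow{\eta}y$.

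If $\Gamma_z$ contains the output, then $\hat z\nVdash i(\Gamma_z)$. Indeed, $\Gamma_z$ is $\Lambda,\varphi^\circ$ or $\Lambda,[\eta:\Gamma_y]$, and $\hat z$ forces $i(\Lambda)$ but not $\varphi$, respectively not $\Box_\eta i(\Gamma_y)$.

Taking $z$ to be the root refutes $i(\Gamma)$. ∎

## 4. Soundness

**Proof of 3⇒4.** Truth sets are upward closed, by induction on formulas, using (CR) for $\Diamond$. So intuitionistic logic is sound. The replacement rules preserve validity, because the truth set of a conditional depends only on the truth sets of its arguments.

All conditional axioms except (CFS) are immediate from the forcing clauses. For (CFS), let $w\Vdash\Diamond_\alpha\beta\to\Box_\alpha\gamma$ and $w\le w'R_{[\![\alpha]\!]}v\le v'\Vdash\beta$. By (RC), $w''R_{[\![\alpha]\!]}v'$ for some $w''\ge w'$. Then $w''$ forces $\Diamond_\alpha\beta$, hence $\Box_\alpha\gamma$, and so $v'\Vdash\gamma$. ∎

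**Proof of 2⇒3.** We show that every rule, including cut, preserves provability of the interpretation. Work with formulas modulo equivalence in IntCK, writing $a\le b$ when $a\to b$ is provable. Each $\Box_\eta$ preserves finite meets and each $\Diamond_\eta$ preserves finite joins, empty ones included. In particular both are monotone.

For an output-free context $C\{\ \}=\Lambda_0,[\eta_1:\Lambda_1,\dots[\eta_n:\Lambda_n,\{\ \}]\dots]$, put $\lambda_k=i(\Lambda_k)$ and

$$B_C(a)=\lambda_0\to\Box_{\eta_1}(\lambda_1\to\cdots\Box_{\eta_n}(\lambda_n\to a)\cdots),$$

$$D_C(a)=\lambda_0\wedge\Diamond_{\eta_1}(\lambda_1\wedge\cdots\Diamond_{\eta_n}(\lambda_n\wedge a)\cdots).$$

Then $i(C\{\Pi\})=B_C(i(\Pi))$ for a nested sequent $\Pi$, and $i(C\{\Lambda\})=D_C(i(\Lambda))$ for an input sequent $\Lambda$. The map $B_C$ preserves finite meets, and $D_C$ preserves finite joins.

A context containing the output can be written $C\{E\{\ \},\Pi\}$, with $C,E$ output-free and $\Pi$ a nested sequent. To see this, split it at the last node common to the paths to the hole and to the output. Filling its hole with $\Lambda$ gives the interpretation

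$$B_C\big(D_E(i(\Lambda))\to i(\Pi)\big).$$

As a function of $i(\Lambda)$, this turns finite joins into meets. Hence, inside any fixed context:

- (a) inferring a nested sequent $\Pi$ from finitely many $\Pi_j$ is sound if $\bigwedge_j i(\Pi_j)\le i(\Pi)$;
- (b) inferring an input sequent $\Lambda$ from finitely many $\Lambda_j$ is sound if $i(\Lambda)\le\bigvee_j i(\Lambda_j)$.

Criterion (a) applies at once to init, $\wedge^\circ,\vee^\circ,\to^\circ,\Box^\circ$, and (b) to $\bot^\bullet,\wedge^\bullet,\vee^\bullet,\Diamond^\bullet$.

*Rules $\Box^\bullet$ and $\Diamond^\circ$.* The side premisses make $\alpha$ and $\eta$ equivalent, so we drop the indices. Let $\delta=i(\Delta)$. The required inequalities are:

- for $\Box^\bullet$ with $\Delta$ output-free, $\ \Box\beta\wedge\Diamond\delta\le\Box\beta\wedge\Diamond(\beta\wedge\delta)$;
- for $\Box^\bullet$ with the output in $\Delta$, $\ (\Box\beta\to\Box(\beta\to\delta))\le(\Box\beta\to\Box\delta)$;
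- for $\Diamond^\circ$, $\ \Box(\delta\to\beta)\le(\Diamond\delta\to\Diamond\beta)$.

The first and third follow from (CW). The second holds because $\Box$ preserves meets.

*Cut.* We use two inequalities:

$$B_E(a)\wedge D_E(\top)\le D_E(a),\qquad\qquad \big(i(\Pi^\downarrow)\to i(\Pi)\big)\le i(\Pi).$$

The first follows from (CW) by induction on the depth of the hole. The second is proved by induction on $\Pi$, and is immediate for $\Pi=\Lambda,\varphi^\circ$. For $\Pi=\Lambda,[\eta:\Sigma]$, by (CFS) and the induction hypothesis its left side equals

$$i(\Lambda)\to\big(\Diamond_\eta i(\Sigma^\downarrow)\to\Box_\eta i(\Sigma)\big)\ \le\ i(\Lambda)\to\Box_\eta\big(i(\Sigma^\downarrow)\to i(\Sigma)\big)\ \le\ i(\Pi).$$

Now take a cut on $\xi$ in the context $C\{E\{\ \},\Pi\}$. Put $\pi=i(\Pi)$ and $\pi'=i(\Pi^\downarrow)$. The premisses have interpretations $B_C(\pi'\to B_E(\xi))$ and $B_C(D_E(\xi)\to\pi)$. The two inequalities give

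$$(\pi'\to B_E(\xi))\wedge(D_E(\xi)\to\pi)\wedge D_E(\top)\ \le\ (\pi'\to\pi)\ \le\ \pi.$$

Since $B_C$ preserves meets, we obtain $B_C(D_E(\top)\to\pi)$, which interprets the conclusion.

*Rule $\to^\bullet$.* By (b), it is sound to pass from the second premiss $\Gamma\{\beta^\bullet\}$ to $\Gamma\{(\alpha\to\beta)^\bullet,\alpha^\bullet\}$. A cut on $\alpha$ with the first premiss gives the conclusion. ∎

This completes the proof of Theorem 1.

## 5. The same proof for the constructive logics

The logic ConstCK of [3] has the rules of IntCK. Its conditional axioms are the two $\Box$-axioms in the first line of the list in Section 2, together with

$$\neg\Diamond_\alpha\bot,\qquad \Box_\alpha(\beta\to\gamma)\to(\Diamond_\alpha\beta\to\Diamond_\alpha\gamma).$$

A *constructive model* is any basic model, with one forcing clause changed: $w\Vdash\Diamond_\alpha\beta$ iff every $w'\ge w$ has an $R_{[\![\alpha]\!]}$-successor forcing $\beta$.

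The calculus S.ConstCK uses ordinary sequents $\Gamma\Rightarrow\Delta$ of finite multisets with $|\Delta|\le1$. Its propositional rules are those of Section 2 without brackets, with an empty succedent allowed in the left rules. For $\Phi=\Box_{\rho_1}\sigma_1,\dots,\Box_{\rho_n}\sigma_n$ and $\Sigma=\sigma_1,\dots,\sigma_n$, where $n\ge0$, its conditional rules are

$$\frac{\{\alpha\Leftrightarrow\rho_j\}_j\qquad\Sigma\Rightarrow\beta}{\Gamma,\Phi\Rightarrow\Box_\alpha\beta}\ (\Box)\qquad\qquad \frac{\{\alpha\Leftrightarrow\rho_j\}_j\qquad\Sigma,\beta\Rightarrow}{\Gamma,\Phi,\Diamond_\alpha\beta\Rightarrow\Delta}\ (\Diamond_\bot)$$

$$\frac{\{\alpha\Leftrightarrow\rho_j\}_j\qquad\alpha\Leftrightarrow\eta\qquad\Sigma,\beta\Rightarrow\theta}{\Gamma,\Phi,\Diamond_\alpha\beta\Rightarrow\Diamond_\eta\theta}\ (\Diamond).$$

Cut infers $\Gamma,\Gamma'\Rightarrow\Delta$ from $\Gamma\Rightarrow\xi$ and $\Gamma',\xi\Rightarrow\Delta$.

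**Theorem 2.** *The following are equivalent.*

1. *$\Gamma\Rightarrow\Delta$ is derivable in S.ConstCK.*
2. *It is derivable with cut.*
3. *$\bigwedge\Gamma\to\bigvee\Delta$ is a theorem of ConstCK.*
4. *This formula is valid in all constructive models.*

*Proof.* Again 1⇒2 is trivial.

For 2⇒3, cut and the propositional rules are intuitionistically sound. In the conditional rules, the side premisses let us identify all indices. Rule $(\Box)$ is sound because $\Box$ preserves finite meets. If $s\wedge b\le c$, then $\Box s\le\Box(b\to c)\le(\Diamond b\to\Diamond c)$. This gives $(\Diamond)$, and with $c=\bot$ it gives $(\Diamond_\bot)$.

For 3⇒4, upward closure and the axioms are immediate from the forcing clauses. The replacement rules are sound as before.

For 4⇒1, treat antecedents as one-node trees, and weaken (S1) to allow $\Diamond$-formulas as members. Lemma 1 then holds with any succedent as goal, using only its propositional steps.

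Take as worlds the *underivable sequents with saturated antecedent*; the empty sequent is one. Define $\le$, $L$, $U$, "fits" and the valuation from the antecedents, as before. Lemma 2 holds with the same proof. For a world $w=(\Gamma\Rightarrow\Delta)$ and $X\subseteq W$, form the multisets

$$\Gamma^X=\{\sigma:\Box_\rho\sigma\in\Gamma,\ X\text{ fits }\rho\},\qquad \Delta^X=\{\theta:\Diamond_\eta\theta\in\Delta,\ X\text{ fits }\eta\}.$$

Put $wR_Xv$ iff $v\in L(\sigma)$ for all $\sigma\in\Gamma^X$ and $v\notin U(\theta)$ for all $\theta\in\Delta^X$.

We check Lemma 3. Its propositional cases are unchanged. In the conditional cases put $X=[\![\alpha]\!]$. This set fits $\alpha$ by induction, so Lemma 2 supplies all side premisses below.

- Let $w\in L(\Box_\alpha\beta)$. Every $w'\ge w$ has $\Box_\alpha\beta$ in its antecedent. So its $R_X$-successors lie in $L(\beta)$ and force $\beta$.
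- Let $w\in L(\Diamond_\alpha\beta)$ and $w\le w'=(\Gamma\Rightarrow\Delta)$. Then $\Diamond_\alpha\beta\in\Gamma$. By $(\Diamond)$ or $(\Diamond_\bot)$, the sequent $\Gamma^X,\beta\Rightarrow\Delta^X$ is underivable. Saturating it gives an $R_X$-successor of $w'$ that forces $\beta$.
- Let $w\notin U(\Box_\alpha\beta)$ have antecedent $\Gamma$. Then $w'=(\Gamma\Rightarrow\Box_\alpha\beta)$ is a world above $w$. By $(\Box)$, the sequent $\Gamma^X\Rightarrow\beta$ is underivable. Saturating it gives an $R_X$-successor of $w'$ outside $U(\beta)$. So $w\nVdash\Box_\alpha\beta$.
- Let $w\notin U(\Diamond_\alpha\beta)$ have antecedent $\Gamma$. Then $(\Gamma\Rightarrow\Diamond_\alpha\beta)$ is a world above $w$, and its $R_X$-successors all lie outside $U(\beta)$. So $w\nVdash\Diamond_\alpha\beta$.

Finally, saturating an underivable $\Gamma\Rightarrow\Delta$ gives a world that forces all of $\Gamma$ and no member of $\Delta$. ∎

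**Conservativity.** A cut-free derivation of a $\Diamond$-free sequent contains only subformulas of that sequent. So its only conditional rule is $(\Box)$, whose soundness uses only the $\Box$-axioms and the replacement rules for $\Box$. These axiomatise Weiss's logic. Hence ConstCK is conservative over Weiss's logic, and the $\Diamond$-free calculus is sound and complete for it.

### Extensions

Theorem 2 also holds for the four extensions in [3], namely ID, MP, MP+ID and CEM, with the model classes given below.

**ID.** The axiom is $\Box_\alpha\alpha$. The calculus adds $\alpha$ to the antecedent of the last premiss of each conditional rule. This is sound because $\Box_\alpha s=\Box_\alpha(s\wedge\alpha)$. The models are those in which $wR_Xv$ implies $v\in X$, and they validate the axiom.

In the countermodel, add "$v\in X$" to the definition of $R_X$. The two sequents saturated in the conditional cases now have $\alpha$ in the antecedent. So the resulting worlds lie in $L(\alpha)\subseteq X$, as required.

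**MP.** The axioms are $\Box_\alpha\beta\to(\alpha\to\beta)$ and $\alpha\wedge\beta\to\Diamond_\alpha\beta$. They directly justify the two added rules

$$\frac{\Gamma,\Box_\alpha\beta\Rightarrow\alpha\qquad\Gamma,\Box_\alpha\beta,\beta\Rightarrow\Delta}{\Gamma,\Box_\alpha\beta\Rightarrow\Delta}\qquad\qquad\frac{\Gamma\Rightarrow\alpha\qquad\Gamma\Rightarrow\beta}{\Gamma\Rightarrow\Diamond_\alpha\beta}.$$

The models are those in which $w\in X$ implies $wR_Xw$, and they validate both axioms.

Add a saturation condition: if $\Box_\alpha\beta\in\Gamma$ and $\Gamma\vdash\alpha$, then $\Gamma$ covers $\beta$. In Lemma 1, a failure is repaired by adding $\beta$. This preserves underivability by the first rule, and it lowers $a_0$.

Now let $w=(\Gamma\Rightarrow\Delta)\in X$. Then $\Gamma$ derives every formula that $X$ fits. So $\Gamma$ covers $\Gamma^X$ by the new condition, and derives no member of $\Delta^X$ by the second rule. Thus $wR_Xw$. For MP+ID, make both modifications.

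**CEM.** The axiom is $\Diamond_\alpha\beta\wedge\Diamond_\alpha\gamma\to\Diamond_\alpha(\beta\wedge\gamma)$. In the calculus, $(\Diamond)$ and $(\Diamond_\bot)$ may have further principal formulas $\Diamond_\xi\chi$ on the left. Each contributes side premisses $\alpha\Leftrightarrow\xi$ and adds $\chi$ to the antecedent of the last premiss. These rules are sound, since the axiom merges the principal $\Diamond$-formulas on the left into one.

Write $R_X(w)$ for the set of $R_X$-successors of $w$. We take the models satisfying:

> For all $w$ and $X$ there is $w'\ge w$ with $R_X(w')\subseteq R_X(w)$ and $|R_X(w')|\le1$.

They validate the axiom. Suppose that $u$ forces $\Diamond_\alpha\beta$ and $\Diamond_\alpha\gamma$, and let $w\ge u$. For $X=[\![\alpha]\!]$, the corresponding $w'$ has exactly one successor. It forces $\beta\wedge\gamma$ and is also a successor of $w$.

In the countermodel take two copies of each world, with $\le$, $L$ and $U$ ignoring the copy. The first copy of $\Gamma\Rightarrow\Delta$ has its successors defined as before. For the second copy let

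$$\Psi=\{\chi:\Diamond_\xi\chi\in\Gamma,\ X\text{ fits }\xi\}.$$

If $\Psi$ is empty, give the second copy no $R_X$-successor. Otherwise $\Gamma^X,\Psi\Rightarrow\Delta^X$ is underivable, by the new rules and Lemma 2. Make one saturation of it the only $R_X$-successor of the second copy.

This world is also a successor of the first copy, so the model condition holds with the second copy as $w'$. It covers $\Gamma^X$ and $\Psi$, so the two conditional cases for $L$ hold at second copies too. The two cases for $U$ use first copies and are unchanged. ∎

## References

1. R. Alenda, N. Olivetti, G. L. Pozzato. Nested sequent calculi for normal conditional logics. *J. Logic Comput.* 26 (2016).
2. J. Becker, A. Das, S. Marin, P. Padhiar. The proof theory and semantics of second-order (intuitionistic) tense logic. arXiv:2602.06253.
3. T. Dalmonte, M. Girlando. A proof-theoretic view of basic intuitionistic conditional logic. *TABLEAUX 2025*, 354–373. Extended version: arXiv:2507.02767.
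4. M. Ferrari, C. Fiorentini, G. Fiorino. An evaluation-driven decision procedure for G3i. *ACM Trans. Comput. Logic* 16 (2015).
5. O. Hermant. Semantic cut elimination in the intuitionistic sequent calculus. *TLCA 2005*.
6. R. Kuznets, L. Straßburger. Maehara-style modal nested calculi. *Arch. Math. Logic* 58 (2019), 359–385.
7. T. S. Lyon. Nested sequents for intuitionistic multi-modal logics: modularity, cut-elimination, and undecidability. arXiv:2511.22174.
8. M. Okada. A uniform semantic proof for cut-elimination and completeness of various first and higher order logics. *Theoret. Comput. Sci.* 281 (2002).
9. G. Olkhovikov. An intuitionistically complete system of basic intuitionistic conditional logic. *J. Philos. Logic* 53 (2024), 1199–1240.
10. D. Prawitz. Hauptsatz for higher order logic. *J. Symbolic Logic* 33 (1968).
11. K. Schütte. Syntactical and semantical properties of simple type theory. *J. Symbolic Logic* 25 (1960).
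12. A. Simpson. *The Proof Theory and Semantics of Intuitionistic Modal Logic.* PhD thesis, University of Edinburgh, 1994.
13. L. Straßburger. Cut elimination in nested sequents for intuitionistic modal logics. *FoSSaCS 2013*.
14. M. Takahashi. A proof of cut-elimination theorem in simple type-theory. *J. Math. Soc. Japan* 19 (1967).
15. Y. Weiss. Basic intuitionistic conditional logic. *J. Philos. Logic* 48 (2019), 447–469.
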